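\documentclass[prb,aps,tightenlines,twocolumn,showpacs,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\begin{document}
\small

\title{Spin-dependent transport in graded lateral magnetic modulations:
broadband spin filters and their minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coherent transport through a quantum wire with a weak, graded magnetic
modulation is studied analytically. A weak periodic modulation filters spin only
in an energy window of the order of the Zeeman energy $V_0$. It is shown that
graded magnetic stripes, however weak, can block one spin and transmit the other
throughout any prescribed window, and hence in all modes at once and at
temperatures far above $V_0$. For a window of width $\Delta\gg V_0$ and a leakage
$\epsilon$, the shortest collinear filter has a length of order
$\hbar v\Delta^3\ln(1/\epsilon)/V_0^4$. If the field may rotate, the minimal
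length is asymptotically $\hbar v\Delta\ln(1/\epsilon)/\pi V_0^2$, and a helix of
graded pitch attains it.
\end{abstract}
\pacs{85.75.-d, 73.23.Ad, 72.25.-b}
\maketitle

Semiconductor spintronics needs sources of spin-polarized current,\cite{zutic}
preferably ones that work with a small Zeeman energy $V_0$. Zhou, Shi and
Wu\cite{zhou} found that periodic magnetic stripes with $V_0\ll E_F$ can polarize
a single mode completely, because the minigaps of the two spins are displaced.
The idea was carried over to rings\cite{ring} and to wires with modulated Rashba
coupling.\cite{gong} A helical field, or a uniform field in a Rashba wire, also
opens a spin-selective gap.\cite{streda,braun} The working window of such
filters is only of order $V_0$ wide. Thermal smearing therefore removes the
polarization, and modes that miss the gap dilute it: with three modes
Ref.~\onlinecite{zhou} obtains 18\,\%. For other waves, gaps are widened by
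grading the period, as in neutron supermirrors\cite{mezei} and cholesteric
polarizers.\cite{broer} The supermirror, however, needs a nonmagnetic potential
that cancels the magnetic one for one spin. Sum rules are known to limit the
thickness of mirrors\cite{kats} and the coupling needed for a given
spectrum,\cite{han} but the length of a collinear spin filter turns out to be
governed by a different and much stronger restriction. In this letter we show
that a weak Zeeman modulation alone can filter perfectly over any window, and we
find how long the filter has to be.

As in Ref.~\onlinecite{zhou}, consider a wire made of magnetic A-layers and
nonmagnetic B-layers. An electron of spin $\sigma=\pm1$ feels the potential
$\sigma V_0g(x)$, with $g=1$ in A and $g=0$ in B. Simply grading the period does
not give a filter. The Bragg coupling is of first order in $V_0$ and has the
same modulus for both spins, so both are reflected. The second-order coupling,
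in contrast, does not change sign with $\sigma$. We therefore use a unit cell
whose first-order coupling is suppressed until it equals the second-order one.
The two then cancel for one spin and add for the other. One gap is closed, the
other stays open, and grading the cell sweeps the open gap across the window.

We use the effective-mass Hamiltonian, with $\hbar^2/2m^\ast=1$,
\begin{equation}
H=-\partial_x^2+H_y+V(x),\quad V=\bm h(x)\cdot\bm\sigma,\quad|\bm h|\le V_0 ,
\end{equation}
where $H_y$ describes the transverse confinement and $\bm h=0$ outside
$0\le x\le L$. The modulation is called collinear if $\bm h$ is everywhere along
$\pm z$. The modes decouple, and each is described by the same $2\times2$
transmission matrix $t(E)$. Here $E=k^2$ is the longitudinal energy and
$\hbar v=2k$. For unpolarized injection, the transmission into spin $\sigma$ is
$T_\sigma=(tt^\dagger)_{\sigma\sigma}$, and the spin polarization (SP) is
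$P=(T_\uparrow-T_\downarrow)/(T_\uparrow+T_\downarrow)$.

Fix a window $I=[E_1,E_2]=[k_1^2,k_2^2]$ with $E_1>0$ and width
$\Delta=E_2-E_1$, and fix $0<\epsilon\le1/10$. We call the wire a {\em filter}
if
\begin{equation}
T_\uparrow(E)\le\epsilon,\quad T_\downarrow(E)\ge1-\epsilon
\quad\text{for all }E\in I .
\label{filter}
\end{equation}
With $\hbar v_1=2k_1$, our results are as follows.

(i) For every $I$ and $\epsilon$ and all sufficiently small $V_0$, there is a
filter made of A- and B-layers with $L\le C(I)\ln(1/\epsilon)/V_0^4$. The layer
widths do not shrink as $V_0\to0$. If $\Delta\le E_1/2$, an explicit pattern has
\begin{equation}
L\le225\,\frac{\hbar v_1\Delta^3}{V_0^4}\ln\frac1\epsilon .
\label{upper}
\end{equation}

(ii) For every $V_0$, every collinear filter has
\begin{equation}
L\ge\frac1{2100}\,\frac{\hbar v_1\Delta^3}{V_0^4}\ln\frac1\epsilon .
\label{lower}
\end{equation}

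(iii) For every $V_0$, every filter, collinear or not, has
\begin{equation}
L\ge L_\ast=\frac{\ln(1/\epsilon)}{\pi V_0^2}\int_I\hbar v\,dE .
\label{Lstar}
\end{equation}
Helices of graded pitch give filters with $L/L_\ast\to1$ as $V_0\to0$.

To derive these results we first treat a general graded chain of cells. The
outcome is the familiar Landau-Zener formula for a chirped
grating.\cite{zener,kaim} We prove it because it is needed for a coupling much
smaller than the potential itself. Choose an interval $J=[q_-,q_+]$ with
$0<q_-<k_1<k_2<q_+$. Label the cells by numbers that run through $J$ in steps
$q_{j+1}-q_j=\eta\rho(q_j)$, where $\rho>0$ is smooth and $\eta\to0$ as
$V_0\to0$. Let the transfer matrix of a cell, in the basis of right- and
left-moving waves, be $SMS^{-1}$ with
\begin{gather}
M=\begin{pmatrix}\alpha&\beta\\ \beta^\ast&\alpha^\ast\end{pmatrix},\qquad
|\alpha|^2-|\beta|^2=1,\nonumber\\
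\alpha=e^{i\phi(q)}+O(V_0),\quad\beta=O(V_0),\quad S=1+O(V_0).
\label{cell}
\end{gather}
Here $\phi$ is real and $\phi'\neq0$. The estimates are assumed to hold with two
$q$-derivatives on a neighborhood of $J$, uniformly for $k_1\le k\le k_2$. We
call the zeros of $\mathrm{Im}\,\alpha(q)$ Bragg points. They are simple and
finite in number. Suppose that $\beta=O(\sqrt\eta)$ at one Bragg point $q_\ast$,
which stays away from the ends of $J$, and that $\beta=o(\sqrt\eta)$ at all the
others. We claim that all products of consecutive cell matrices are bounded as
$V_0\to0$, and that the total transmission obeys
\begin{equation}
\ln\frac1T=\frac{\pi|\beta(q_\ast)|^2}{\eta\rho(q_\ast)|\phi'(q_\ast)|}+o(1)
\label{LZ}
\end{equation}
uniformly in $k$.

Set $S=1$ for the moment and put $\zeta=\beta/\mathrm{Im}\,\alpha$. Then
\[
M=\mathrm{Re}\,\alpha+\mathrm{Im}\,\alpha
\begin{pmatrix}i&\zeta\\ \zeta^\ast&-i\end{pmatrix}.
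\]
For $|\zeta|\le1/2$ this gives $M=X\Lambda X^{-1}$, where $\Lambda$ is diagonal
and unitary and $X$ is a smooth function of $\zeta$ with $X(0)=1$. A product over
consecutive cells is thus a diagonal unitary matrix, up to an error of the order
of $\max|\zeta|$ plus the total variation of $\zeta$. Away from the Bragg points,
$\zeta$ and $\zeta'$ are $O(V_0)$. Near a Bragg point $q_b$,
\[
\zeta=\frac{\beta(q_b)}{(q-q_b)a(q)}+O(V_0),
\]
where $a$, $1/a$ and $a'$ are bounded and the derivative of the last term is also
$O(V_0)$. Hence, for large $R$, each stretch of cells at distance at least
$R\sqrt\eta$ from all Bragg points contributes a diagonal unitary matrix up to
$O(1/R+V_0)$.

The remaining cells have $q=q_b+\sqrt\eta\,u$ with $|u|<R$, and $u$ advances by
$\delta u=\sqrt\eta\,\rho$ per cell. At fixed $R$, Taylor expansion gives
$M=\pm[1+\delta u\,\mathcal G(u)+o(\sqrt\eta)]$, where
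\[
\mathcal G=\begin{pmatrix}icu&\mu\\ \mu^\ast&-icu\end{pmatrix},\quad
c=\frac{\phi'(q_b)}{\rho(q_b)},\quad
\mu=\pm\frac{\beta(q_b)}{\sqrt\eta\,\rho(q_b)} .
\]
There are $O(R/\sqrt\eta)$ such cells. Up to a sign and an error $o(1)$, their
product is therefore the propagator of $dY/du=\mathcal GY$. If $q_b\ne q_\ast$,
then $\mu\to0$ and the propagator becomes diagonal and unitary, even if an end of
$J$ cuts the stretch short. At $q_\ast$ we may take $c>0$, by complex conjugation
if necessary. The equation $Y_1''=(ic-c^2u^2+|\mu|^2)Y_1$ is solved by the
parabolic cylinder function $D_\nu(s)$ with $s=e^{3\pi i/4}\sqrt{2c}\,u$ and
$\nu=-i|\mu|^2/2c$. The second component $Y_2\propto D_{\nu-1}(s)$ vanishes as
$u\to-\infty$. On the rays $\arg s=-\pi/4$ and $3\pi/4$ one has
$|D_\nu(s)|\to\exp(|\mu|^2\arg s/2c)$, uniformly for bounded $\nu$. So the squared
modulus of the $11$ element of the propagator from $-R$ to $R$ tends to
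$e^{\pi|\mu|^2/c}$. Since $1/T$ is the squared modulus of the $11$ element of the
total product, letting $V_0\to0$ and then $R\to\infty$ gives Eq.~(\ref{LZ}).
Keeping $R$ fixed shows that the partial products are bounded. Finally, restoring
$S$ inserts $O(1/\eta)$ factors $S(q_{j+1})^{-1}S(q_j)=1+O(V_0\eta)$ and two end
factors $1+O(V_0)$. This changes the bounded products only by $O(V_0)$, which
proves the claim.

All our cells have a length $d=n\pi/q$ with a fixed integer $n$, and
$\phi=kd$ up to a multiple of $\pi$. The relevant Bragg point is
$q_\ast=k+O(V_0)$, where $|\phi'|=d+O(V_0)$. Write the leading term of
$|\beta(q_\ast)|$ as $d|U_\sigma|/2k$, which defines a coupling $U_\sigma(q)$. For
a given $\Gamma>0$, choose the grading
\begin{equation}
q_{j+1}-q_j=\frac{\pi d\,|U_\uparrow|^2}{4\Gamma q^2}\bigg|_{q=q_j}.
\label{grading}
\end{equation}
Equation~(\ref{LZ}) and the sum of the cell lengths then give
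\begin{equation}
\ln\frac1{T_\sigma}\to\Gamma\frac{|U_\sigma|^2}{|U_\uparrow|^2},\qquad
L=[1+o(1)]\frac{4\Gamma}\pi\int_J\frac{q^2dq}{|U_\uparrow|^2}.
\label{design}
\end{equation}
If $U_\downarrow=0$ and $\Gamma>\ln(1/\epsilon)$, the wire is a filter for all
small $V_0$.

We now calculate $U_\sigma$ for stripes. In one cell write
$V=\sigma V_0g=\bar V+W'$, where $\bar V$ is the mean and $W$ is periodic with
zero mean. Put $\kappa^2=k^2-\bar V$. Using the
quasi-derivative,\cite{savchuk} define amplitudes by $\psi=\psi_++\psi_-$ and
$\psi'-W\psi=i\kappa(\psi_+-\psi_-)$. They differ from the plane-wave amplitudes
by a matrix $S=1+O(V_0)$ that is the same at both ends of the cell. The
Schr\"odinger equation becomes, exactly,
\[
\psi_\pm'=\pm i\kappa\psi_\pm+W\psi_\mp\pm\frac{iW^2}{2\kappa}(\psi_++\psi_-).
\]
The term linear in $W$ is off-diagonal, so its second iterate does not contribute
to $\beta$. Thus $\alpha=e^{i\kappa d}+O(V_0^2)$ and
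\[
\beta=e^{i\kappa d}\int_0^d\Big(W+\frac{iW^2}{2\kappa}\Big)e^{-2i\kappa x}dx
+O(V_0^3).
\]
At a Bragg point of order $m$ we have $\kappa d=m\pi+O(V_0^2)$. With the Fourier
coefficients $f_m=d^{-1}\int_0^dfe^{-2\pi imx/d}dx$, and $V_m=2\pi imW_m/d$, it
follows that
\begin{equation}
|\beta|=\frac d{2\kappa}\,\big|V_m-(W^2)_m\big|+O(V_0^3).
\label{U}
\end{equation}
The first term in the modulus is odd in $\sigma$ and the second is even.

The gap of one spin can be closed with a very simple cell. Take $n=4r$, layers of
width $b=\pi/2q$, and the sequence
\begin{equation}
\mathrm B^r(\mathrm{AB})^r\,\mathrm A^{2r}\,(\mathrm{BA})^r\,\mathrm B^r ,
\qquad d=8rb .
\label{word}
\end{equation}
It consists of two gratings in antiphase with a magnetic spacer between them.
Move the A-layers of both gratings away from the center by $\xi$. With the origin
at the center, $g=1$ for $|x|<rb$ and for $(r+2j-1)b<|x|-\xi<(r+2j)b$,
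$j=1,\dots,r$. Integrating $\cos(\pi x/b)$ over these intervals gives
\[
V_n=(-1)^r\frac{\sigma V_0}{2\pi}\sin\frac{\pi\xi}b .
\]
For $\xi=0$, $W$ is odd and is linear in each layer. Write
$W(jb)=\sigma V_0b\,p_j/2$. The numbers $p_0,\dots,p_{4r}$ rise from $0$ to $r$,
take the values $r-1,r$ in turn $r$ times, and fall to $0$, always in unit steps.
These three parts contribute $r$, $2r(2r-1)$ and $r$ to
$(-1)^{r+1}\sum_j(-1)^j(p_{j+1}^2-p_j^2)$, which therefore equals $4r^2$. One
integration by parts yields
\begin{align*}
(W^2)_n&=-\frac{V_0^2b^3}{\pi^2d}\sum_{j=0}^{4r-1}(-1)^j(p_{j+1}^2-p_j^2)\\
&=(-1)^r\frac{rV_0^2b^2}{2\pi^2}.
\end{align*}
A shift $\xi=O(V_0)$ changes this only by $O(V_0^3)$. Hence Eq.~(\ref{U}) gives
\begin{equation}
|U_\sigma|=(1+\sigma)\frac{rV_0^2}{8q^2}\qquad\text{for}\qquad
\xi=-\frac{rV_0b^3}{\pi^2}.
\label{xi}
\end{equation}
The spacer adds opposite phases for the two spins. The shift cancels this phase
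for spin down and doubles it for spin up.

If $q_+/q_-<1+1/n$, then $kd/\pi=nk/q$ stays strictly between $n-1$ and $n+1$,
and no other Bragg point occurs. Equation~(\ref{design}) applies with
$\eta=V_0^4$ and gives
\[
T_\uparrow\to e^{-\Gamma},\quad T_\downarrow\to1,\quad
LV_0^4\to\frac{64\Gamma}{\pi r^2}\int_Jq^6dq .
\]
For $\Delta\le E_1/2$, let $r$ be the integer part of $E_1/2\Delta$. Then
$k_2/k_1<1+1/4r$, so $J$ can be chosen as required, and $r\ge E_1/4\Delta$. As
$J$ shrinks to $[k_1,k_2]$ and $\Gamma$ decreases to $\ln(1/\epsilon)$, the limit
of $LV_0^4$ is at most $(256/\pi)(3/2)^{5/2}\hbar v_1\Delta^3\ln(1/\epsilon)$.
The numerical factor is below $225$, which proves Eq.~(\ref{upper}). For
$\Delta\ll E_1$ the same design gives the factor $64/\pi$.

For a wider window several Bragg orders cross $I$, and all of them must be
controlled. Take $n=1$ and an integer $N>q_+/q_-$, so that only orders
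$1\le m\le N$ occur. Use the coordinate $y=x/d$, and let $w(y)$ be the zero-mean
primitive of $g-\bar g$, so that $W=\sigma V_0d\,w$. Start from $K>2N$ identical
AB pairs per cell. The layers have width $l=1/2K$, edges $y_j=jl$ and centers
$c_j=y_j+l/2$, and the even ones are magnetic. In layer $j$ one has
$w=(-1)^j(y-c_j)/2$, and $g_m=(w^2)_m=0$ for $1\le|m|\le N$.

Small displacements $\xi_j$ of the edges can give these coefficients arbitrary
small values. Indeed, to first order
$\delta g=-\sum_j(-1)^j\xi_j\delta(y-y_j)$. Let $1\le|p|\le N$. The displacement
$\xi_j=(-1)^je^{2\pi ipy_j}$ gives $\delta g_m=-2K\delta_{mp}$. The displacement
$\xi_j=e^{2\pi ipy_j}$ gives $\delta g_m=0$ for $|m|\le N$, and in layer $j$ it
gives $\delta w=-(-1)^je^{2\pi ipc_j}/(2\cos\pi pl)$. For the latter displacement,
therefore,
\[
\delta(w^2)_m=\delta_{mp}\frac{iK}{\cos\pi pl}\int_{-l/2}^{l/2}y\sin(2\pi py)\,dy,
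\]
which is nonzero at $m=p$. The Jacobian is block triangular and invertible.
Restricting to real displacements, the inverse function theorem provides edges,
depending smoothly on $q$, for which
\[
(w^2)_m=a_0\delta_{m1},\quad g_m=-a_0V_0d^2\delta_{m1},\qquad1\le m\le N .
\]
Here $a_0>0$ is a small constant that depends only on $N$ and $K$. For this cell
$V_m-(W^2)_m=-(1+\sigma)a_0V_0^2d^2\delta_{m1}$. By Eq.~(\ref{U}), $\beta$ is
$O(V_0^3)$ at every Bragg point except the first-order one of spin up.
Equation~(\ref{design}) applies again with $\eta=V_0^4$, and (i) is proved.

The large length of these filters cannot be avoided with a collinear field. To
see this, let $V(x)$ be any real function on $[0,L]$ with $|V|\le V_0$, and let
$T(E,\lambda)$ be the transmission for the potential $\lambda V$. The two spins
correspond to $\lambda=\pm1$. We use a local sum rule, in the spirit of
Killip,\cite{killip} for the weighted average
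\begin{gather*}
F(\lambda)=\int_I\omega(E)\ln\frac1{T(E,\lambda)}\,dE,\\
\omega(E)=140\,(E-E_1)^3(E_2-E)^3/\Delta^7 ,
\end{gather*}
where $\int_I\omega\,dE=1$. Let $R_\lambda=(-\partial_x^2+\lambda V-z)^{-1}$ and
$\mathcal D(z,\lambda)=\det(1+\lambda VR_0)$. The Jost-Pais
formula\cite{jost} states that $T=|\mathcal D(E+i0,\lambda)|^{-2}$. The function
$\mathcal D$ is entire in $\lambda$ and analytic in $z$ on the closed upper half
disk with diameter $I$. For real $\lambda$ it has no zeros there, because the
Hamiltonian is self-adjoint and $T\le1$.

Insert the resolvent identity
\[
R_\lambda=\sum_{j=0}^2(-\lambda R_0V)^jR_0-\lambda^3(R_0V)^3R_\lambda
\]
into $\partial_\lambda\ln\mathcal D=\mathrm{Tr}\,VR_\lambda$. For real $\lambda$
and $\mathrm{Im}\,z>0$ we have $\|VR_\lambda\|\le V_0/\mathrm{Im}\,z$. The kernel
$ie^{i\sqrt z|x-x'|}/2\sqrt z$ of $R_0$ gives the Hilbert-Schmidt bound
\[
\|VR_0\|_2^2=\frac{\int V^2dx}{4|z|\,\mathrm{Im}\sqrt z}
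\le\frac{V_0^2L}{2|z|^{1/2}\,\mathrm{Im}\,z}.
\]
In $\mathrm{Tr}\,(VR_0)^3VR_\lambda$ we bound two factors in the Hilbert-Schmidt
norm and two in the operator norm, and then integrate over $\lambda$. It follows
that $\ln\mathcal D$ differs from its cubic Taylor polynomial in $\lambda$ by at
most
\[
\frac{\lambda^4V_0^4L}{8|z|^{1/2}(\mathrm{Im}\,z)^3}.
\]
This holds for {\em all} real $\lambda$, however large. Now deform the integral
$F=2\,\mathrm{Re}\int_I\omega\ln\mathcal D\,dE$ to the upper semicircle, on which
$|\omega|=140(\mathrm{Im}\,z)^3/\Delta^4$ and $|z|\ge k_1^2$. Since $F\ge0$ and
$F(0)=0$, there is no linear term, and we obtain
\begin{equation}
|F(\lambda)-F_2\lambda^2-F_3\lambda^3|\le\Theta\lambda^4,\quad
\Theta=\frac{35\pi V_0^4L}{\hbar v_1\Delta^3}.
\end{equation}

Only the cubic term of the polynomial distinguishes the spins, and positivity
limits its size. Since $F\ge0$, we have $F_2+F_3\lambda+\Theta\lambda^2\ge0$ for
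all real $\lambda$. Hence $F_2\ge0$ and $|F_3|\le2\sqrt{F_2\Theta}$, so that
\[
F(1)\le(\sqrt{F_2}+\sqrt\Theta)^2,\quad
F(-1)\ge(\sqrt{F_2}-\sqrt\Theta)^2-2\Theta .
\]
Eliminating $F_2$ gives
\begin{equation}
\sqrt{F(1)}-\sqrt{F(-1)}\le(2+\sqrt2)\sqrt\Theta .
\label{contrast}
\end{equation}
A filter has $F(1)\ge\ln(1/\epsilon)$ and $F(-1)\le\ln(10/9)$. For
$\epsilon\le1/10$, the square of the left side of Eq.~(\ref{contrast}) is then at
least $0.617\ln(1/\epsilon)$. Since $35\pi(2+\sqrt2)^2/0.617<2100$, (ii) follows.

A rotating field is not subject to Eq.~(\ref{contrast}). The limit that remains
comes from the matrix Buslaev-Faddeev-Zakharov trace formula.\cite{laptev} For a
smooth Hermitian potential of compact support, with bound states at $-\chi_j^2$,
it reads
\[
\frac3{16}\int\mathrm{tr}\,V^2dx=\sum_j\chi_j^3
+\frac3{2\pi}\int_0^\infty k^2\ln\frac1{\det tt^\dagger}\,dk .
\]
Drop the sum and use $\mathrm{tr}\,V^2\le2V_0^2$. The resulting inequality extends
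to nonsmooth $V$ by mollification and Fatou's lemma. Because
$\det tt^\dagger\le T_\uparrow T_\downarrow$, it gives
\begin{equation}
\int_0^\infty\hbar v\,\ln\frac1{T_\uparrow T_\downarrow}\,dE\le\pi V_0^2L ,
\label{sum}
\end{equation}
and Eq.~(\ref{Lstar}) follows. As $T_\uparrow T_\downarrow\le(1-|P|)/(1+|P|)$, the
SP of any modulation also obeys
$\int\hbar v\,\mathrm{artanh}|P|\,dE\le\pi V_0^2L/2$.

To reach this limit, let each cell be one full turn of a helix,
\[
V=V_0(\sigma_x\cos2qx-\sigma_y\sin2qx),\qquad0\le x\le d=\pi/q .
\]
Define spinors $\psi_\pm$ by $\psi=e^{iqx\sigma_z}(\psi_++\psi_-)$ and
$\psi'=ike^{iqx\sigma_z}(\psi_+-\psi_-)$. They obey
\[
\psi_\pm'=i(\pm k-q\sigma_z)\psi_\pm\mp\frac{iV_0}{2k}\sigma_x(\psi_++\psi_-).
\]
The $4\times4$ matrix $\mathcal A$ of this system is constant, and the cell
matrix is $-e^{\mathcal Ad}$. At $V_0=0$ the components $\psi_{+\uparrow}$ and
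$\psi_{-\downarrow}$ have the eigenvalues $\pm i(k-q)$, while $\psi_{+\downarrow}$
and $\psi_{-\uparrow}$ have $\pm i(k+q)$. The first pair and the two other
eigenvalues form three groups, separated by at least $2\min(k,q)$. Let $\Pi_j$ be
the spectral projections of $\mathcal A$ on these groups and $\Pi_j^0$ their
values at $V_0=0$. The standard transformation\cite{kato}
\[
S=\Big(\sum_j\Pi_j\Pi_j^0\Big)\Big(\sum_j\Pi_j^0\Pi_j\Pi_j^0\Big)^{-1/2}
=1+O(V_0)
\]
is smooth and makes $\mathcal A$ block diagonal. It preserves the current
$|\psi_+|^2-|\psi_-|^2$, because $\mathcal A$ is anti-Hermitian and the $\Pi_j$
are Hermitian with respect to this form. The two $1\times1$ blocks are thus
imaginary and produce only phases. The $2\times2$ block is
\[
\begin{pmatrix}i(k-q)&-iV_0/2k\\ iV_0/2k&-i(k-q)\end{pmatrix}+O(V_0^2).
\]
Up to an overall phase, its exponential has the form (\ref{cell}), with
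$\phi=(k-q)d$ and
\[
\beta=-\frac{iV_0}{2k}\,\frac{\sin[(k-q)d]}{k-q}+O(V_0^2).
\]
Hence $|U_\uparrow|=V_0$ at $q_\ast$, and $\beta=O(V_0^2)$ at every other Bragg
point. We use the grading (\ref{grading}), so that $\eta=V_0^2$. The factors $S$
are negligible for the same reason as before. The $++$ block of the total
transfer matrix is $(t^\dagger)^{-1}$. Up to $o(1)$ it is diagonal, with entries
of moduli $e^{\Gamma/2}$ and $1$. Therefore
\[
T_\uparrow\to e^{-\Gamma},\quad T_\downarrow\to1,\quad
LV_0^2\to\frac{4\Gamma}\pi\int_Jq^2dq .
\]
Shrinking $J$ to $[k_1,k_2]$ and $\Gamma$ to $\ln(1/\epsilon)$ gives
$L/L_\ast\to1$. This completes the proof of (iii).

The parameters of Ref.~\onlinecite{zhou} indicate the scales involved. They
correspond to $E\approx11V_0$ and $\hbar v/V_0\approx0.42\,\mu$m. The periodic
filter has a gap of $2V_0/\pi\approx0.6V_0$, and it is reported to reach full SP
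at $10\,\mu$m. For $\epsilon=0.01$ and $\Delta=10V_0$, Eq.~(\ref{Lstar}) gives
$L_\ast\approx6\,\mu$m. To leading order in $V_0$, a shorter helix thus covers a
window about fifteen times wider. The stripes (\ref{word}) would need several
millimeters for $\Delta=4V_0$, so the helix is the realistic choice.

We turn to several modes and finite temperature. With subband bottoms
$E^\perp_j$ and the Fermi function $f$, the Landauer-B\"uttiker
conductance\cite{Bu} is
\[
G_\sigma=\frac{e^2}{2\pi\hbar}\int_0^\infty T_\sigma(E)
\sum_j[-f'(E+E^\perp_j)]\,dE .
\]
The weight multiplying $T_\sigma$ has a finite integral. Choose $I$ to contain
all but a fraction $\epsilon$ of it. At zero temperature it is enough that $I$
contain $E_F-E^\perp_j$ for all open modes. If $G_0$ is the conductance per spin
of the unmodulated wire, Eq.~(\ref{filter}) gives
\begin{equation}
G_\uparrow\le2\epsilon G_0,\qquad G_\downarrow\ge(1-2\epsilon)G_0 .
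\end{equation}
The SP of the total current is then at least $1-4\epsilon$ in magnitude. Since $I$
does not depend on $V_0$, both the stripes and the helix achieve this for any
number of modes and for arbitrarily large $k_BT/V_0$.

Finally we consider imperfections. The helix involves no cancellation and needs
no tuning. For the stripes (\ref{word}), replace $\xi$ by $(1+\gamma)\xi$.
Equations~(\ref{design}) and (\ref{U}) then give
$T_\downarrow\to e^{-\Gamma\gamma^2/4}$ and
$T_\uparrow\to e^{-\Gamma(1+\gamma/2)^2}$, so the loss of transmission is only
quadratic in the error.

Disorder can be modeled by a spin-independent white-noise potential $u(x)$ of
strength $\langle u(x)u(x')\rangle=4k^2\delta(x-x')/\ell$, where $\ell$ is the
backscattering length. It adds $u\mathcal N$ to the equation for the plane-wave
amplitudes, with $\mathcal N\psi_\pm=\mp i(\psi_++\psi_-)/2k$. Write the transfer
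matrix as $\mathcal MY$, where $\mathcal M(x)$ is the clean one. Then
$Y'=u\,\mathcal M^{-1}\mathcal N\mathcal MY$, with no It\^o correction because
$\mathcal N^2=0$. We showed above that $\mathcal M$, and with it
$\mathcal M^{-1}$, is bounded. It\^o's isometry and Gronwall's inequality give
$\langle\|Y(L)-1\|^2\rangle\le e^{CL/\ell}-1$. At each energy the mean change of
$T_\sigma$ is thus $O(\sqrt{L/\ell})$ for $L<\ell$, with a constant that depends
on $I$ and $\epsilon$ but not on $V_0$.

A uniform intrasubband Rashba term $-i\alpha_R\sigma_z\partial_x$, with $z$ chosen
along the Rashba field, is removed by the rotation
$e^{-i\alpha_Rx\sigma_z/2}$.\cite{braun} This shifts the zero of energy, leaves
the stripes unchanged and adds a constant to the rotation rate of the helix,
which the design can absorb. Results (i)--(iii) therefore hold unchanged.
Intersubband scattering and interactions are not treated here.

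In summary, a weak magnetic modulation is not restricted to filtering within a
gap of width $V_0$. Graded stripes polarize all modes over any energy window
without loss of the transmitted spin. The shortest collinear filter has a length
of order $\hbar v\Delta^3\ln(1/\epsilon)/V_0^4$ for $\Delta\le E_1/2$ and small
$V_0$. The constants in Eqs.~(\ref{upper}) and (\ref{lower}) are far apart, and
the best one remains open. When the field may rotate, the minimal length is
asymptotically $L_\ast$, including the constant, and the graded helix attains it.
The lower bounds hold for every $V_0$, whereas the constructions are proved for
sufficiently small $V_0$, with a threshold that we have not estimated.

\end{document}
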